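# Discrete RP groups with π-loxodromic generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimenko and Kopteva classified the discrete non-elementary two-generator subgroups of PSL(2,ℂ) with real parameters and no invariant plane when both generators have real trace, or when one is parabolic. We give explicit necessary and sufficient conditions for discreteness for all the remaining pairs with one π-loxodromic generator, and for two π-loxodromic generators $f,g$ with $|\operatorname{tr}fg|\ge2$. In the region that is left, we prove that discreteness is decidable.

## 1. Introduction and results

For $f,g\in\mathrm{PSL}(2,\mathbb C)$ put
$$\beta=\operatorname{tr}^2f-4,\qquad \beta'=\operatorname{tr}^2g-4,\qquad \gamma=\operatorname{tr}(fgf^{-1}g^{-1})-2 .$$
If $\gamma\ne0$, these parameters determine $\Gamma=\langle f,g\rangle$ up to conjugacy [GM1]. If they are real, $\Gamma$ is an *RP group*. The element $f$ then has real trace unless $\beta<-4$, in which case it is *π-loxodromic*.

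A group is *truly spatial* if it is non-elementary and has no invariant plane. By [KK1, Theorem 4], an RP group with exactly $k$ π-loxodromic generators is truly spatial if and only if
$$\gamma\neq0,\qquad \beta,\beta'\neq-4,\qquad (-1)^k(\gamma+\beta\beta'/4)<0 .$$

### Previous results

Discreteness is understood for elementary groups and for groups with an invariant plane; see [GiM, KS, GGM]. Klimenko and Kopteva [KK2] completed the list of discrete truly spatial RP groups with $k=0$. In [KK3] they added the pairs (parabolic, π-loxodromic), and noted that the real slices of the parameter space with an elliptic generator of order $n>2$ were unknown. The recent classification [MS] concerns two elliptic generators.

To my knowledge, the pairs (elliptic, π-loxodromic), (hyperbolic, π-loxodromic) and (π-loxodromic, π-loxodromic) have remained open. Theorem 1 settles the first two, and so supplies the missing part of those slices. Theorems 2 and 3 treat the third.

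### Notation

Put $c_x=\cos(\pi/x)$, $\tau=2c_5=(1+\sqrt5)/2$, and
$$\mathcal C=\{c_3,c_4,c_5,\dots\}\cup[1,\infty),\qquad \mathcal C_0=\mathcal C\cup\{0\}.$$

A pair $(x,y)$ is *exceptional* if it is $(c_n,c_{n/2})$ with $n\ge5$ odd, or $(c_3,c_{5/2})$. We then put $\kappa=(1+y)/x$, which is $2c_n$ or $\tau^2$ respectively.

A number $x$ has *order* $n$ if $x=\cos(j\pi/n)$ with $0<j<n/2$ and $\gcd(j,n)=1$. We then put $\sigma(x)=\sin(\pi/n)/\sin(j\pi/n)$.

Let $\mathcal P$ be the set of $(x,u,v)$ such that $x$ has some order $n$ and, with $u_1=\sigma(x)u$, one of the following holds:

- **(P1)** $u_1,v\in\mathcal C$.
- **(P2)** $n\ge7$ is odd, $u_1=c_{n/2}$ and $v/(2c_n)\in\mathcal C$.
- **(P3)** $n\in\{3,4\}$ and $(u_1,v)=(c_m,c_{m/2})$ with $m\ge5$ odd.

An elliptic generator of a discrete group can be replaced by a power that rotates through $2\pi/n$. This does not change $\Gamma$ or $\gamma/\beta$ [GM2]. So the assumption $X\in\mathcal C$ below loses nothing.

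### New results

**Theorem 1.** *Let $\beta>-4$, $\beta\ne0$, $\beta'<-4$, $\gamma>-\beta\beta'/4$ and $\gamma\ne0$. Suppose that $X=\frac12\sqrt{\beta+4}\in\mathcal C$.*

**(A)** *Let $\gamma>0$, and put*
$$Y=\tfrac12\sqrt{-\gamma(\beta'+4)},\quad U=\tfrac12\sqrt{\gamma-\beta},\quad W=2U^2-1,\quad V=\frac Y{2U},\quad Z=\sqrt{1-\beta V^2/\gamma}.$$
*Then $\Gamma$ is discrete if and only if one of the following holds:*

- **(A1)** $Y\in\mathcal C$ and $W\in\mathcal C_0$.
- **(A2)** $(X,U,V)\in\mathcal P$ or $(Z,V,U)\in\mathcal P$.
- **(A3)** $(X,Y,W)=(c_n,c_{n/2},0)$ with $n\ge5$ odd.
- **(A4)** $(X,Y,W)=(c_m+\frac12,\ c_{m/2}+\frac12,\ c_{m/3})$ with $m\ge4$, $3\nmid m$.
- **(A5)** $(X,Y,W)$ is $(c_3,c_{5/2},c_5)$, $(\tau^2/2,\tau c_4,c_{5/3})$ or $(\tau^2/2,\tau c_5,c_{5/3})$.

**(B)** *Let $\gamma<0$, so that $X=c_n$ for some $n\geq 3$. Put $Y=\frac12\sqrt{-\gamma}$ and $Z=\sqrt{-\beta'/4-\gamma/\beta}$.*

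*For $n$ even, $\Gamma$ is discrete if and only if either $Z\ge1$ and $Y\in\mathcal C$, or $Z$ has finite order and $\sigma(Z)Y\in\mathcal C$.*

*For $n$ odd, put $W=2Z^2-1+Y^2/(1+X)$. If $(X,Y)$ is exceptional, replace $(Y,W)$ by $\bigl(1-X/\kappa,\ (W+X)/\kappa^2-X\bigr)$. Then $\Gamma$ is discrete if and only if one of the following holds:*

- **(B1)** $Y\in\mathcal C$ and $W\in\mathcal C_0$.
- **(B2)** $n\ge5$, $3\nmid n$ and $(Y,W)=(c_{n/2}+\frac12,\ c_{n/3})$.
- **(B3)** $(Y,W)=(2c_lc_m,\ c_{m/2})$ with $m\ge3$ odd and $(n,l)\in\{(3,3),(3,4),(3,5),(5,3),(5,5)\}$.

Now let $\beta,\beta'<-4$ and $\gamma<-\beta\beta'/4$. Put
$$q=-\beta-4,\qquad p=-\beta'-4,\qquad N=-\gamma-p-q-4=|\operatorname{tr}fg|^2 .$$
The pair $(f^2,g)$ has parameters $(q(q+4),\beta',-q\gamma)$, which satisfy the hypotheses of Theorem 1(A). Let $X,Y,U,V,W,Z$ be the numbers attached to that pair.

**Theorem 2.** *If $N\ge4$, then $\Gamma$ is discrete if and only if one of the following holds, possibly after interchanging $f$ and $g$:*

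- **(C1)** $\frac12\sqrt{-pq\gamma}\in\mathcal C$, and both $\frac12q(N+p)-1$ and $\frac12p(N+q)-1$ lie in $\mathcal C_0$.
- **(C2)** $U=c_m$ with $m\geq 3$ odd, $Z$ has odd order $n$, $V_1=\sigma(Z)V\in\mathcal C$, and $\dfrac{U^2}{1+X}+\dfrac{V_1^2}{1+c_n}-1\in\mathcal C_0$.

**Theorem 3.** *Let $f,g$ be π-loxodromic generators of a truly spatial RP group $\Gamma$, with $N$ arbitrary.*

*(a) If $\Gamma$ is discrete, it is geometrically finite. Discreteness of such groups is decidable in the Blum–Shub–Smale model.*

*(b) The bound in Theorem 2 is sharp: there are non-discrete groups satisfying (C1) with $N$ arbitrarily close to $4$.*

For general two-generator groups, discreteness is undecidable in this model [K]. For $N<4$ I do not obtain an explicit list. There I prove only the decision procedure and the sufficient condition of Proposition 6.

The passage to a finite extension containing reflections follows Klimenko and Kopteva. In place of their decompositions of polyhedra, we use the signature of a Gram matrix to reduce to a few cases.

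## 2. Tools

We work in $\mathbb R^{3,1}$ and write $[u,v]=-\langle u,v\rangle$. A unit spacelike vector $u$ defines the reflection $\rho_uv=v+2[u,v]u$. It is a *root* of a group $G$ if $\rho_u\in G$. The group generated by a set of unit vectors means the group generated by their reflections.

A *chain* of type $(x_1,\dots,x_{k-1})$ is a spanning sequence of unit vectors $v_1,\dots,v_k$ with $[v_i,v_{i+1}]=x_i>0$ and all other pairs orthogonal. A chain of type $(x,y,z)$ exists if and only if
$$y^2>(1-x^2)(1-z^2).\tag{1}$$

**Coxeter systems.** Call a finite spanning set of unit vectors a *Coxeter system* if its Gram matrix is indecomposable and $[u,v]\in\mathcal C_0$ for all distinct members. Up to a common sign, these are the outward normals of a Coxeter polyhedron. They generate a discrete group with that polyhedron as fundamental domain [V].

**Traces.** In $\mathrm{SL}(2,\mathbb C)=\mathrm{Spin}^+(3,1)$, the Clifford product $uv$ lifts $\rho_u\rho_v$ and has trace $2\langle u,v\rangle$. If $f=\rho_a\rho_s$ and $gs=-s$, the commutator lifts to $as\cdot(gs)(ga)=-a\,(ga)$. Hence
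$$\beta(f)=4[s,a]^2-4,\qquad \gamma(f,g)=2[a,ga]-2.\tag{2}$$
If moreover $g^2=\rho_u\rho_v$ with $[u,v]>1$, then $g$ is π-loxodromic, because a hyperbolic element has no eigenvalue $-1$ on $\mathbb R^{3,1}$. Thus $\beta(g)=-2-2[u,v]$.

**Pencils.** Let $u,v$ be roots with $[u,v]=\cos k\eta$, where $\eta=\pi/m$, $0<k<m$ and $\gcd(k,m)=1$. In a discrete group every value $[u,v]\in(-1,1)$ has this form. We call $k$ its *numerator*. The *pencil* of $(u,v)$ consists of the roots
$$t_j=\frac{\sin((k-j)\eta)\,u-\sin(j\eta)\,v}{\sin k\eta}\qquad(j\in\mathbb Z).$$
Here $t_0=u$, $t_k=-v$ and $\langle t_i,t_j\rangle=\cos(i-j)\eta$. Any two consecutive $t_j$ generate the same group as $u,v$. If $k$ is even, the *bisector* $(v-u)/(2\cos(k\eta/2))$ is a root, and its reflection interchanges $u$ and $v$.

The ratio $\psi(k,m)=\sin\eta/\sin(k\eta/2)$ decreases in $k$, and for $k\geq3$ also in $m$. We have
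$$\psi(3,4)<.766,\quad\psi(3,5)<.727,\quad\psi(3,7)<.696,\quad\psi(5,6)<.518,\quad\psi(5,7)<.482 .$$
For other numerical comparisons, the following rounded values are useful.

| $c_{7/3}$ | $c_{5/2}$ | $c_{7/2}$ | $c_4$ | $c_{9/2}$ | $c_5$ | $c_6$ | $c_7$ | $c_8$ | $c_9$ |
|---|---|---|---|---|---|---|---|---|---|
| .2225 | .3090 | .6235 | .7071 | .7660 | .8090 | .8660 | .9010 | .9239 | .9397 |

**Triangles.** The *triple* of $u,v,w$ is $([u,v],[u,w],[v,w])$. We use the classical list of spherical, Euclidean and compact hyperbolic triangles that generate discrete reflection groups ([S], [Kn], [KS, Lemma 2.1], [F]) in the following form.

> **(T)** Let three linearly independent roots of a discrete group have a triple with entries in $(-1,1)$, at most one of them zero. Up to order, the absolute values of the entries are as follows.
>
> If the product of the entries is non-negative, they all lie in $\mathcal C_0$, or they are one of:
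> - $(c_l,c_l,c_{m/2})$, $(0,c_m,c_{m/2})$ or $(c_{m/2},c_{m/2},c_{m/2})$, with $l\geq3$ and $m\ge5$ odd;
> - $(c_3,c_m,c_{m/3})$ with $m\ge7$, or $(c_m,c_m,c_{m/4})$ with $m\ge9$ odd;
> - $(0,c_3,c_{5/2})$ or $(c_3,c_7,c_{7/2})$.
>
> If the product is negative, they are $(c_3,c_l,c_l)$ with $l\geq 3$, or one of
> $$(c_3,c_3,c_5),\quad(c_3,c_5,c_{5/2}),\quad(c_3,c_{5/2},c_{5/2}),\quad(c_5,c_5,c_5),\quad(c_7,c_7,c_{7/3}).$$

We often use this special case.

> **(R)** If $u,v,w$ are linearly independent roots of a discrete group with $[u,w]=0$, $|[u,v]|=c_n$ for some $n\geq3$, and $y=|[v,w]|>0$, then $y\in\mathcal C$ or $(c_n,y)$ is exceptional.

In each application, linear independence can be read off from a stated basis.

**Shortening.** Suppose the first entry $x$ of a chain has order $n$. Replace $v_2$ by the root $-t_1$ of the pencil of $(v_1,v_2)$. This preserves the generated group and changes the type $(x,y,\dots)$ to $(c_n,\sigma(x)y,\dots)$.

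**Folding.** Let $[u,v]=x$, $[v,w]=y$ and $[u,w]=0$, with $(x,y)$ exceptional. Put
$$\mu=(w-v)/\kappa-u .$$
Then $[\mu,v]=0$ and $[\mu,u]=1-x/\kappa\in\{c_3,c_5\}$. Moreover, $u,v,\mu$ generate the same group as $u,v,w$.

To see this, let $\nu$ be the bisector of $(v,w)$. If $\kappa=2c_n$, then $\mu=\rho_u\nu$. If $\kappa=\tau^2$, then $[-u,\nu]=c_{5/2}$, and $\mu$ is the image under $\rho_u$ of the bisector $(\nu+u)/\tau$. All these steps are reversible.

In particular, a chain of type $(x,y,z,\dots)$ folds to the chain $v_2,v_1,\mu,v_4,\dots$ of type $(x,1-x/\kappa,z/\kappa,\dots)$.

## 3. Two lemmas on chains

The first lemma is contained in the table of [KK2]. We include a short proof.

**Lemma 4.** *Suppose a chain of type $(x,y,z)$ with $x\in\mathcal C$ and $z>1$ generates a discrete group. Then either $y\in\mathcal C$, or $(x,y)$ is exceptional and $z/\kappa\in\mathcal C$.*

*Proof.* Assume $y\notin\mathcal C$. If $x<1$, then $(x,y)$ is exceptional by (R). Fold, and apply (R) to the last three roots. This gives $z/\kappa\in\mathcal C$ or $z/\kappa=c_{5/2}$. The latter would imply $z<1$.

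Otherwise we may assume $1\le x\le z$. Write $y=\cos k\eta$ with $2\le k<m/2$. By (1), $x^2<1+y=2\cos^2(k\eta/2)$. For the root $t=t_1$ of the pencil of $(v_3,v_2)$ we get
$$b:=|[t,v_1]|=x\sin\eta/\sin k\eta<\psi(k,m)/\sqrt2 .$$
By (R), $b\in\mathcal C$ or $b=c_{m/2}$. If $k\ge3$, then $m\ge7$ and $b<\frac12$, which is impossible.

So $k=2$, and $b=x/(2c_m)$ lies in $(c_3,c_4)$. Hence $m=7$ and $b=c_{7/2}$. Now (1) gives $z^2<2.49$, so $|[t,v_4]|=z/(2c_7)<.88$. The triple of $v_1,t,v_4$ then contradicts (T). ∎

**Lemma 5.** *A chain of type $(x,u,v,z)$ with $x<1<z$ generates a discrete group if and only if $(x,u,v)\in\mathcal P$.*

*Proof.* After shortening, we may assume $x=c_n$. Put $S_n=\sin^2(\pi/n)$. The Gram determinant vanishes, so
$$(z^2-1)(u^2-S_n)=S_nv^2.\tag{3}$$
Hence $u^2>S_n$. The first four and the last four vectors have Gram determinants $z^2(S_n-u^2)$ and $x^2(1-v^2-z^2)$, so both sets are bases.

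*Necessity.* If $u\notin\mathcal C$, then (R) and $u^2>S_n$ give $u=c_{n/2}$ with $n\ge7$ odd. Folding produces the type $(c_n,\frac12,v/(2c_n),z)$. It therefore suffices to show that $u\in\mathcal C$ and $v\notin\mathcal C$ imply (P3).

By Lemma 4, $(u,v)$ is exceptional and $z/\kappa\in\mathcal C$. If $(u,v)=(c_3,c_{5/2})$, then $n\ge7$, and the roots $v_1,v_2,\rho_{v_3}v_4$ contradict (R). So $(u,v)=(c_m,c_{m/2})$, and (3) gives
$$(z/\kappa)^2=\frac{1-4S_nS_m}{4(1-S_n-S_m)} .$$
If $n\ge5$, then $S_n,S_m<\frac12$, and this number lies in $(\frac14,\frac12)$. That is impossible, so $n\in\{3,4\}$.

*Sufficiency.* In case (P1), and in case (P2) after folding, we have a Coxeter system.

In case (P3), put $w=(v_3-v_4)/(2c_m)$. Then $v_1,v_2,w,v_4$ is a chain of type $(c_n,c_3,c_m)$, and it generates the same group as $v_1,\dots,v_4$.

If $n=4$, its root $v_1+\sqrt2v_2+\sqrt2w=\rho_w\rho_{v_2}v_1$ is orthogonal to $v_1,v_2,v_3$. This root is therefore $\pm v_5$, and the group is discrete.

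If $n=3$, the element $h=\rho_w\rho_{v_2}\rho_{v_1}$ sends $v_1,v_2,w,v_4$ to $-(v_1+v_2+w),v_1,v_2,v_3$. Thus $h^{-1}v_5$ is orthogonal to $v_2,w,v_4$, and $|[h^{-1}v_5,v_1]|=z/\kappa>1$. With the right sign, $\pm h^{-1}v_5,v_1,v_2,w,v_4$ is a Coxeter system generating the group. ∎

## 4. Proof of Theorem 1(B)

Since $\beta'<-4$, inequality (1) gives a chain $s,a,r,e$ of type $(c_n,Y,Z)$. Let $\iota$ be the point reflection that acts as $-1$ on $\operatorname{span}(s,a,e)$. Put
$$f=\rho_a\rho_s,\qquad g=\iota\rho_r,\qquad G=\langle\rho_s,\rho_a,\rho_r,\iota\rangle .$$
We have $gs=-s$, $[a,ga]=1-2Y^2$ and $g^2=\rho_{\iota r}\rho_r$, with $[r,\iota r]=2Z^2+2Y^2/(1-X^2)-1$. By the trace formulas, $(f,g)$ has the given parameters.

The commuting involutions $\rho_s,\iota$ normalize $\Gamma$, and $G=\Gamma\langle\rho_s,\iota\rangle$. So it suffices to decide when $G$ is discrete.

If $n$ is even, then $\iota f^{n/2}=\rho_e$, so the chain generates $G$. If $Z<1$, discreteness forces $Z$ to have finite order, and we shorten the chain from that end. By (R) the middle entry must lie in $\mathcal C$, and then we have a Coxeter system. This proves the even case.

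Let $n$ be odd. A multiple of $s+a$ belongs to the pencil of $(s,a)$. Composing its reflection with $\iota$ gives a half-turn $\epsilon$ that interchanges $s,a$ and negates $e$. Then $G=\langle\rho_s,\rho_r,\epsilon\rangle$. With $r'=\epsilon r$, the vectors $s,a,r,r'$ form a basis, and
$$[s,a]=X,\quad[s,r]=[a,r']=0,\quad[a,r]=[s,r']=Y,\quad[r,r']=W .$$
The $+1$ eigenspace of $\epsilon$ is Lorentzian and the $-1$ eigenspace is positive definite. Therefore
$$(1-X)(1-W)<Y^2<(1+X)(1+W).\tag{4}$$

If $(X,Y)$ is exceptional, fold $s,a,r$ and replace $(r,r')$ by $(\epsilon\mu,\mu)$. Since $[\mu,\epsilon\mu]=(W+X)/\kappa^2-X$, this is the replacement in the theorem. The group $G$ is unchanged, and (4) still holds.

After this replacement, (R) shows that discreteness forces $Y\in\mathcal C$. If also $W\in\mathcal C_0$, the basis is an $\epsilon$-invariant Coxeter system, so $G$ is discrete. This is (B1). It remains to consider $W=\cos k\eta$ with $k\ge2$.

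### Even numerator

Put $U=\cos(k\eta/2)$ and $V=Y/(2U)$. The bisector $d$ of $(r,r')$ is a root, and $\epsilon=\rho_d\rho_{e'}$ for a root $e'\perp d$. By (4), for the right sign of $e'$, the group $G$ is generated by the chain $e',s,d,r$ of type $(T,V,U)$, where
$$T^2+V^2=(1+c_n)/2 .$$

Suppose $G$ is discrete. By (T), either $n=3$ and $\{T,V\}$ is $\{c_3,c_4\}$ or $\{c_5,c_{5/2}\}$, or $n=5$ and $\{T,V\}=\{c_3,c_5\}$.

If one of $U,V$ is $c_{5/2}$, then $Y=2UV\in\mathcal C$ forces $Y=\frac12$, and the other is $c_5$. In both cases $(1-X)(1-W)>.34$, contrary to (4). Hence $V=c_l$, and (R) gives $U\in\mathcal C$. This is (B3).

Conversely, under (B3) the chain is a Coxeter system unless $(n,l)=(3,5)$. In that case it shortens to the type $(c_5,c_3,c_m)$.

### Odd numerator $k\ge3$

Let $t=t_1$ in the pencil of $(r,r')$. Put $c=c_m$ and $B=\langle t,s\rangle=Y\sin\eta/\sin k\eta$.

Suppose $G$ is discrete. By (R), $B\in\mathcal C$, or $m$ is odd and $B=c_{m/2}$. By (4),
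$$B<c_{2n}\,\psi(k,m).\tag{5}$$
Hence $k=3$, or $(k,m,B)=(5,6,\frac12)$. In both cases $[t,a]=2cB$. For $k=3$ the possibilities are
$$B=\tfrac12;\qquad B=c_4,\ m\in\{4,5\};\qquad B=c_{m/2},\ m\in\{5,7\}.$$

If $B=\frac12$, the triple of $s,a,t$ is $(c_n,-\frac12,c_m)$. By (T), $m=n$ or $(n,m)=(3,5)$. The first alternative is (B2). The second gives equality on the left of (4).

In the other cases put $t^*=\rho_st$. The triple of $s,a,t^*$ is $(c_n,B,D)$ with $D=2B(c_m-c_n)$. For $B=c_4$, $c_{5/2}$, $c_{7/2}$ we have $|D|<.44$, $.2$, $.13$ respectively. The last bound uses $n\ge5$, which follows from (5). Since $n$ is odd, (T) forces $D=0$, that is, $m=n$.

When $k=3$ and $m=n$, we have $\epsilon t=-t_2$ and
$$[t^*,\epsilon t^*]=c(1-4B^2).\tag{6}$$
Now $B=c_4$ with $n=5$ violates (5), and $B=c_{5/2}$ with $n=5$ gives equality on the left of (4). If $B=c_{7/2}$ and $n=7$, the triple of $a,t^*,\epsilon t^*$ is $(0,c_{7/2},-\frac12)$, contrary to (T).

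Conversely, assume (B2). By (6), $t^*,s,a,\epsilon t^*$ is an $\epsilon$-invariant chain of type $(c_3,c_n,c_3)$. Its group has $t_1$ and $t_2$, and hence $r$, among its roots. So $G$ is discrete. ∎

## 5. Proof of Theorem 1(A)

Put $R=-1-\beta'/2>1$, so that
$$Y^2=(R-1)(W+2X^2-1).\tag{7}$$
The hypothesis $\gamma>-\beta\beta'/4$ is equivalent to $Z^2>0$, and also to (1) for $(X,Y,R)$. Take a chain $s,a,r',r$ of type $(X,Y,R)$. Let $\epsilon$ be the half-turn that fixes $s$ and interchanges $r,r'$, and put $a'=\epsilon a$. Projecting $a$ onto the fixed space of $\epsilon$ gives
$$a+a'+2Xs=\frac Y{R-1}(r+r').\tag{8}$$
Thus $[a,a']=W$, and any four of these five vectors form a basis.

Put
$$f=\rho_a\rho_s,\qquad g=\epsilon\rho_r\rho_s,\qquad G=\langle\rho_s,\rho_a,\rho_r,\epsilon\rangle .$$
We have $gs=-s$, $ga=a'+2Xs$ and $g^2=\rho_{r'}\rho_r$. So $(f,g)$ has the given parameters. Again $G=\Gamma\langle\rho_r,\rho_s\rangle$ is a finite extension of $\Gamma$.

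Let $d=(a'-a)/(2U)$, and write $\epsilon=\rho_d\rho_e$ with $e\perp d$ and $[r,e]\geq 0$. Then $[r,e]^2=(R+1)/2-V^2=Z^2$, so
$$s,a,d,r,e\ \text{ is a chain of type }(X,U,V,Z).\tag{9}$$
Its group contains $G$, and equals $G$ when $W$ has even numerator. One of $X,Z$ is less than $1$ and the other is greater than $1$.

### 5.1. Necessity

Let $G$ be discrete. If $W$ has even numerator, Lemma 5 gives (A2). Two cases remain.

**Case 1: $W\in\mathcal C_0$.** If (A1) fails, Lemma 4 shows that $(X,Y)$ is exceptional and $R_1=R/\kappa\in\mathcal C$.

If $(X,Y)=(c_3,c_{5/2})$, then $W=\frac12+Y^2/(\tau^2R_1-1)$. For $R_1\ge c_4$ this lies in $(.5,.62)$. Hence $R_1=\frac12$ and $W=c_5$, which is the first triple in (A5).

If $(X,Y)=(c_n,c_{n/2})$, then $R>1$ gives $R_1\ge c_4$, and (7) gives
$$\frac W{2X}=Y\,\frac{X-R_1}{2XR_1-1}<1 .$$
Suppose $W>0$. Then $R_1=c_l$ with $4\le l<n$. The roots $r,\ a',\ (r'-a)/(2X)$ have triple $(c_{n/2},c_l,-W/(2X))$, contrary to (T). So $W=0$, which is (A3).

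**Case 2: $W=\cos k\eta$ with $k\ge3$ odd.** If $X=c_n$, the triple $(c_n,c_n,W)$ of $s,a,a'$ contradicts (T). So $X>1$.

Use the pencil of $(a,a')$, and put $t=t_1$, $c=c_m$,
$$A=X\frac{\sin(\eta/2)}{\sin(k\eta/2)},\qquad B=\langle t,r\rangle=Y\frac{\sin\eta}{\sin k\eta}.$$
The roots $t_{(k-1)/2},-t_{(k+1)/2},s$ have triple $(c,A,A)$, so $A\in\mathcal C$ by (T). By (R) applied to $a,t,r$, either $B\in\mathcal C$, or $m$ is odd and $B=c_{m/2}$.

With $\psi=\psi(k,m)$, the inequality $Z^2>0$ reads
$$(V^2-1)(X^2-1)<U^2,\qquad\text{where } V=B/\psi,\quad X=2Ac_{2m}/\psi,\quad U=\cos(k\eta/2).\tag{10}$$

Suppose $k\ge5$ and $m\ge7$, so that $A,B\ge\frac12$. For $m=7$, the left side of (10) exceeds $.24$ while $U^2<.19$. For $m=8,9$ it exceeds $.6$ while $U^2<.5$. For $m\ge10$ it exceeds $1$. Hence $k\ge5$ implies $(k,m)=(5,6)$. Then (10) gives $B=\frac12$, and (7) gives $R<1.05$.

For $k=3$ we have
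$$X=(1+2c)A,\qquad Y=(4c^2-1)B,\qquad R=1+\frac{B^2(2c-1)^2}{2A^2-1+c}.\tag{11}$$
If $A=\frac12$, then (10) gives $B^2<(2c+2)/(2c+3)<.8$. Also (R), applied to $s,t,r$, gives $B\in\mathcal C$ or $B=c_{5/2}$. If $A\ge c_4$, then (10) gives
$$B^2<\frac12+\frac1{2(4c^2+4c-1)} .$$
This bound is always less than $.631$, and it is less than $.58$ for $m\ge9$.

Only the following three subcases are left. In each, $[t,r']=2cB$.

*(i) $k=3$, $A=\frac12$ and $B=c_l$ with $3\le l\le6$.* For $l=3$ we get (A4). Otherwise put
$$x=\rho_r\rho_st=s+t-2Br .$$
The triple of $a,-t,x$ is $(c,\frac12,\frac12-2B^2)$. For $l=4,5$ its last entry is $-c_3,-c_5$ respectively. Then (T) forces $m=5$, which gives the last two triples in (A5).

For $l=6$, the roots $a,-t,-(a+x)$ have triple $(c,\frac12,1-c)$. By (T), $m\ge7$ and $1-c_m=c_{m/3}$. This is impossible, since $1-c_m<.1<c_{m/3}$.

*(ii) $B=\frac12$, and either $k=3$ and $A\ge c_4$, or $(k,m)=(5,6)$.* The roots $t,r-t,r'$ have triple $(\frac12,c,R-c)$. By (11), or by $R<1.05$, we have $0<R-c\le1/(4c)$. So (T) gives $m\ge7$ and $R-c=c_{m/3}<.28$. Hence $m=7$. But then (11) gives $.83<A<.84$, so $A\notin\mathcal C$.

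*(iii) $k=3$, and $B$ is $c_4$, $c_{5/2}$ or $c_{7/2}$, with $A\ge c_4$ in the first and last cases.* The roots $\rho_rt,\ \rho_tr,\ -r'$ have triple
$$(3B-4B^3,\ D,\ E),\qquad D=2B(R-c),\quad E=4cB^2-R .$$

If $B=c_4$, then (11) gives $R-c\le c-1+1/(2c)<\frac12$. So the triple is $(c_4,D,E)$ with $0<D<c_4$ and $E=c-D/\sqrt2\in(0,1)$. By (T), either $D=E=\frac12$, or $E=c_4$ and $D=c_{j/2}$ with $j\geq5$ odd. In the second case $c<1$ forces $j=5$. Thus $c=.8535\ldots$ or $c=.9256\ldots$, and neither is of the form $c_m$.

If $B=c_{5/2}$, then $m=5$ and $R<1.12$. So $0<D<.2$ and $-1<E<0$, while the first entry is $c_5$. This contradicts (T).

If $B=c_{7/2}$, then $m=7$ and $R<1.28$. So $D,E\in(0,\frac12)$, while the first entry is $c_7$. This also contradicts (T).

### 5.2. Sufficiency

Let $H$ be the group generated by $s,a,a',r,r'$. It has index at most two in $G$. Under (A1), these roots form a Coxeter system. Under (A2), apply Lemma 5 to the chain (9).

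Under (A3), put $w=(a'-r)/(2X)$. The chain $a,s,w,r$ has type $(c_n,c_3,c_n)$, so it generates a discrete group. This group has the root $a'=\rho_wr$. By (8) it also has the root $(r'-a)/(2X)=w+s=\rho_sw$, and hence $r'$. So it contains $H$.

Under (A4), use the notation of subcase (i), with $B=\frac12$. The roots $a,-t,r,x$ form a Coxeter system: consecutive entries in cyclic order are $c_m,\frac12,\frac12,\frac12$, and the other two vanish. Its group has as roots all $t_j$, and also $s=\rho_t\rho_rx$. By (8), $r'=x-t_2$. A unit vector that is a difference of two roots is a root, so this group contains $H$.

For (A5) we use the standard arithmetic argument (compare [GMMR]). In the three cases, $R=\tau^2/2$, $\tau$ and $1+\tau/2$. Let $\Lambda$ be the $\mathbb Z[\tau]$-span of $s,a,a',r,r'$, with $r,r'$ multiplied by $\sqrt2$ in the second case. The Gram matrix of these generators has entries in $\mathbb Q(\sqrt5)$, so $\Lambda$ has rank four. The reflection formula shows that $G$ preserves $\Lambda$.

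The Galois conjugates of $(X^2,Y^2,R^2)$ are approximately
$$(.25,\ .6545,\ .0365),\qquad(.0365,\ .1910,\ .3820),\qquad(.0365,\ .0365,\ .4775).$$
In each, the outer entries are less than $1$, and (1) is strictly reversed. So the conjugate form is positive definite. The elements of $G$ are therefore matrices over $\mathbb Z[\tau]$ with bounded Galois conjugates, and $G$ is discrete. ∎

## 6. Two π-loxodromic generators

Apply the construction of Section 5 to the parameters $(q(q+4),\beta',-q\gamma)$. Then
$$X=1+\tfrac q2,\qquad R=1+\tfrac p2,\qquad 4Y^2=-pq\gamma,\qquad 4U^2=2W+2=q(N+p).$$
Write $\epsilon_0=\epsilon$. Let $\epsilon_1$ be the half-turn that fixes $r$ and interchanges $s,a$. Keep $g$, but now put
$$f=\epsilon_1\rho_s\rho_r,\qquad G=\langle\rho_s,\rho_r,\epsilon_0,\epsilon_1\rangle .$$
Then $fr=-r$ and $f^2=\rho_a\rho_s$, so $\beta(f)=-4-q$. Since $\gamma(f^2,g)=(\beta(f)+4)\gamma(f,g)$, the pair $(f,g)$ has parameters $(\beta,\beta',\gamma)$. As before, $G=\Gamma\langle\rho_r,\rho_s\rangle$ is a finite extension of $\Gamma$.

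### 6.1. A spiral of mirrors

The hypothesis $\gamma<-\beta\beta'/4$ means $N>pq/4$. By the Fricke identity, $\operatorname{tr}fg$ is, up to sign, a root of $z^2-\sqrt{pq}\,z+N$. Write the two roots as $2\cosh(\ell\pm i\theta)$ with $\ell>0$ and $0<\theta<\pi/2$. With $P=\cosh^2\ell$ and $Q=\cos^2\theta$,
$$pq=16PQ,\qquad N=4(P+Q-1).$$

Let $q_j=q$ for even $j$ and $q_j=p$ for odd $j$. Define positive numbers $\lambda_j,\omega_j$ and unit vectors $C_j$ by
$$\lambda_j^2=\frac{Q+q_j/4}{P-Q},\qquad \omega_j^2=1+\lambda_j^2,\qquad C_j=(\lambda_j\cosh j\ell,\ \lambda_j\sinh j\ell,\ \omega_j\cos j\theta,\ \omega_j\sin j\theta),$$
where the first coordinate is timelike. With $k=|i-j|$,
$$[C_i,C_j]=\lambda_i\lambda_j\cosh k\ell-\omega_i\omega_j\cos k\theta.\tag{12}$$
For $k=1,2,3$ this equals $0$, $1+q_j/2$ and $Y$ respectively. So we may identify $(C_{-1},C_0,C_1,C_2)$ with $(r',s,r,a)$. Then $\epsilon_0C_j=C_{-j}$ and $\epsilon_1C_j=C_{2-j}$. For $k=4$, the two values of (12) are $\frac12q(N+p)-1$ and $\frac12p(N+q)-1$.

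**Proposition 6.** *If $[C_i,C_j]\in\mathcal C_0$ for all $i\ne j$, then $\Gamma$ is discrete.*

Since (12) tends to infinity with $k$, this is a finite test.

*Proof.* Some open tube about the geodesic $(\cosh t,\sinh t,0,0)$ lies in all the half-spaces $\langle x,C_j\rangle<0$. Let $H$ be the group generated by the $C_j$. Every nontrivial element of $H$ belongs to the group of a Coxeter system $\{C_j:|j|\le M\}$, so it moves the tube off itself. The discrete group $\langle\epsilon_0,\epsilon_1\rangle$ preserves the tube. Hence $G=H\langle\epsilon_0,\epsilon_1\rangle$ is discrete. ∎

### 6.2. Proof of Theorem 2

**Condition (C1) is sufficient.** The inequality $N\ge4$ means $\sinh\ell\ge\sin\theta$. We show that (12) is at least $1$ for every $k\ge5$, and then apply Proposition 6. Put
$$\alpha_k=\cosh k\ell/\cosh\ell,\qquad\delta_k=\cos k\theta/\cos\theta .$$

For odd $k$, (12) equals $Y(\alpha_k-\delta_k)/(\alpha_3-\delta_3)$. For $k=5$ this is $Y(N-1)>1$. For $k\ge7$ use
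$$\alpha_k\ge1+\tfrac{k^2-1}2\sinh^2\ell,\qquad \delta_k\le\min(k,\sec\theta)\le1+k\sin^2\theta .$$
These give $\alpha_k-\delta_k\ge17\sinh^2\ell$, whereas $\alpha_3-\delta_3\le8\sinh^2\ell$. Since $Y\ge\frac12$, the claim follows.

For $k=2l$, fix the parity of $i$, drop the subscripts of $\lambda,\omega$, and denote (12) by $E_l$. Then
$$\frac{E_l-1}2=\lambda^2\cosh^2l\ell-\omega^2\cos^2l\theta,\qquad \frac{E_l+1}2=\lambda^2\sinh^2l\ell+\omega^2\sin^2l\theta .$$
Since $E_1>1$, we have $\lambda\cosh\ell>\omega\cos\theta$. As $\alpha_3\ge|\delta_3|$, this gives $E_3>1$. It also gives $\lambda\sinh2\ell>\omega\sin2\theta$, so $E_2\ge0$ implies $\lambda\sinh2\ell\ge\frac12$. For $l\ge4$ we therefore have $\lambda\sinh l\ell\ge1$, and so $E_l\ge1$.

**Reduction of the converse.** Let $G$ be discrete, and suppose (C1) fails. Lemma 4 gives $Y\in\mathcal C$. After interchanging the generators if necessary, $W\notin\mathcal C_0$.

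If $W$ has odd numerator, Case 2 of Section 5.1 gives $X=c_m+\frac12$ and $W=c_{m/3}$. Then
$$N<(2W+2)/q=2(1+c_m)(2c_m-1)<4,$$
a contradiction. So the numerator is even, and the chain (9) consists of roots of $G$.

Let $n$ be the order of $Z$, and put $V_1=\sigma(Z)V$. Reversing and shortening (9) gives a chain
$$e,r_1,d,a,s\quad\text{of type }(c_n,V_1,U,X).$$
By Lemma 5, $(c_n,V_1,U)\in\mathcal P$. Put $w=(a-s)/\sqrt{4+q}$ and $Z_1=U/\sqrt{4+q}$. Then
$$e,r_1,d,w,s\quad\text{is a chain of type }\bigl(c_n,V_1,Z_1,\sqrt{1+q/4}\,\bigr).$$
The element $\iota=\epsilon_1\rho_r\in G$ is the point reflection acting as $-1$ on $\operatorname{span}(e,r_1,w)$. So Section 4 applies to the chain $e,r_1,d,w$. Finally, $N\ge4$ gives $q<U^2<1$. Hence
$$Z_1<\tfrac12,\qquad 4<U^2/Z_1^2<5.\tag{13}$$

**Even $n$ is impossible.** Here $w$ is a root. Lemma 5, applied to the second chain, and (13) force $(n,V_1,Z_1)=(4,c_5,c_{5/2})$. Then $.38<U^2<.48$. But $(c_4,c_5,U)\in\mathcal P$ requires $U\in\mathcal C$ or $U=c_{5/2}$.

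**Odd $n$.** The half-turn $\epsilon_2$ constructed in Section 4 interchanges $e,r_1$. It also interchanges $s,a$, because $\iota$ does. Put $d'=\epsilon_2d$. Then
$$W_1:=[d,d']=2Z_1^2-1+\frac{V_1^2}{1+c_n},$$
which is the last number in (C2).

Whenever (C2) holds, these constructions can be made without assuming discreteness. The roots $e,r_1,s,a,d,d'$ then form an $\epsilon_2$-invariant Coxeter system, and together with $\epsilon_2$ they generate $G$. So (C2) is sufficient. It remains to exclude every other possibility.

In case (P3) we have $n=3$ and $V_1<1$. Then (3) gives $q+q^2/4=X^2-1>3U^2>3q$, which is false for $q<1$.

In case (P2) we have $n\ge7$ and $W_1<0$. The replacement in Theorem 1(B) yields a pair with first entry $\frac12$ and negative second entry. It satisfies none of (B1)–(B3).

In case (P1) we have $V_1\in\mathcal C$ and $U=c_m$ with $m$ odd. If $W_1\in\mathcal C_0$, we get (C2). Otherwise $(V_1,W_1)$ satisfies (B2) or (B3). The roots $a,d,d'$ are independent, since $a$ is orthogonal to $e,r_1$ and no nonzero combination of $d,d'$ is. As $[a,d']=0$, (R) shows that
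$$|W_1|\in\mathcal C\quad\text{or}\quad(c_m,|W_1|)\text{ is exceptional}.\tag{14}$$

Under (B2), (14) forces $n=5$ and $m\le5$. Then $4Z_1^2>.658>c_5^2\ge U^2$, contrary to (13).

Under (B3), write $W_1=c_{j/2}$ and $V_1=2c_lc_j$. For the five pairs $(n,l)$, the ratio $c_j^2/Z_1^2$ is respectively
$$1.5,\quad 3,\quad 7.85\ldots,\quad 1.38\ldots,\quad 3.61\ldots$$
If $j\ge5$, then (14) gives $m=j$ or $(m,j)=(3,5)$. So $U^2/Z_1^2$ is one of these numbers, or one of them divided by $\tau^2$. None of these values lies in $(4,5)$.

If $j=3$, the inequality $V_1^2>S_n$ from (3) forces $n=l=5$. Then (13) gives $.27<U^2<.35$, so $U\notin\mathcal C$. This completes the proof. ∎

### 6.3. Proof of Theorem 3

**(a)** Let $G$ be discrete. Let $H$ be the subgroup generated by all its reflections, $\Pi$ a chamber of $H$, and $S$ the stabilizer of $\Pi$ in $G$. Then $G=H\rtimes S$. The group $S\cong G/H$ is generated by the images of $\epsilon_0,\epsilon_1$, so it is finite or infinite dihedral.

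The four generators of $G$ can be written using elements of $S$ and finitely many wall reflections. The $S$-conjugates of these reflections therefore generate $H$. No proper subset of the wall reflections generates $H$. Hence $\Pi$ has finitely many $S$-orbits of walls. If $S$ is finite, $\Pi$ is finite-sided, and $\Gamma$ is geometrically finite.

Otherwise $S$ has a finite-index subgroup $\langle h\rangle$, where after conjugation $h(z)=\xi z$ with $|\xi|>1$, or $h(z)=z+1$. Let $\Sigma$ be the standard fundamental slab of $h$, bounded by two concentric hemispheres or two parallel vertical planes.

If the boundary circle of a wall misses the fixed points of $h$, only finitely many of its $\langle h\rangle$-translates meet $\Sigma$. If the circle contains a fixed point, the orbit of the wall is finite, for the following reasons.

- If $h$ is loxodromic and $\rho$ is the wall reflection, then $h$ and $\rho h\rho$ share a fixed point. By discreteness they share both. So the wall contains the axis of $h$, and only finitely many mirrors do.
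- If $h$ is parabolic, the wall is vertical. Distinct translates would bound nested half-spaces and could not both be walls. So the wall is $h$-invariant.

Thus $\Pi\cap\Sigma$ is a finite-sided convex fundamental polyhedron for the finite-index subgroup $H\rtimes\langle h\rangle$ of $G$. Hence $\Gamma$ is geometrically finite.

Two procedures are known for finitely generated non-elementary subgroups of $\mathrm{PSL}(2,\mathbb C)$ in the Blum–Shub–Smale model; see [R] and [KL, §1]. Riley's procedure halts exactly on the discrete geometrically finite groups. The non-discreteness procedure halts exactly on the non-discrete groups. Run them in parallel. By what we have just proved, one of them halts.

**(b)** Fix $l\ge3$, take $\theta=\pi/l$ and $p=q=4\cosh\ell\cos\theta$, and let $\ell\to0$. Then $N\to4c_l^2$. For $2\le k\le2l-2$, formula (12) gives
$$[C_i,C_{i+k}]\to\frac{\cos\theta-\cos k\theta}{1-\cos\theta}\ge2 .$$
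So (C1) holds for small $\ell$. In fact, any $2l-1$ consecutive $C_j$ form a Coxeter system.

On the other hand, $[C_0,C_{2l}]=2\lambda_0^2\sinh^2l\ell-1$ tends continuously to $-1$ from above. For some arbitrarily small $\ell$ it is therefore the cosine of an irrational multiple of $\pi$, and then $G$ is not discrete. Letting $l\to\infty$ proves the claim. ∎
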